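\documentclass[prd,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mc}{M_{\rm cut}}
\newcommand{\cM}{{\cal M}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{Broad and overlapping $W^\prime$ bosons at the LHC:\\
limits on the 4-site model and on arbitrary towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the charged Drell-Yan channel in the 4-site model and, more
generally, for any tower of $W^\prime$ bosons with universal left-handed
couplings $a_{Wi}$. We prove that, above a transverse mass cut placed beyond
the heaviest resonance, the rate is at least $(1+\sum_i a_{Wi}^2/a_W^2)^2$
times the Standard Model one. This holds for any number of states, for a
non-diagonal width matrix, and to all orders in QCD. Published ATLAS counts
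then give $\sum_i a_{Wi}^2/a_W^2<0.11$ (0.27) at 95\% CL for towers ending
below 0.89 (1.78) TeV, with widths up to half the mass. We also prove that
lighter states cannot weaken the limit that such a count sets on the heaviest
one. For a power-law parton luminosity and widths up to 20\%, the 4-site
coupling $|a_{W2}|$ is below 0.11, 0.16 and 0.31 at $M_{W2}=1$, 2 and 3 TeV,
whatever the mass and coupling of $W_1$. Finally, for an arbitrary spectral
function, we derive a sum rule for the logarithm of the Drell-Yan rate. It
gives a sharp bound on the coupling strength that interference with
inaccessible states can hide.
\end{abstract}

\maketitle

\section{Introduction}

Theories with extra dimensions or a composite electroweak sector predict
several heavy copies of the $W$ boson of the Standard Model (SM). A simple
example is the 4-site model \cite{foursite}, where electroweak precision tests
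(EWPT) allow two such copies to have sizeable couplings to fermions
\cite{ewpt}. Accomando, Becciolini, De Curtis, Dominici and Fedeli
\cite{source} computed its exclusion and discovery reach in the Drell-Yan (DY)
channel $e\nu_e$ at the Tevatron and the early LHC. They used four values of
the mass ratio, the widths predicted by the model, and couplings correlated by
EWPT. Finding widths as large as 20\% of the mass, they raised the question of
whether so broad a signal can be separated from the background. The discovery
of the Higgs boson has ruled out the Higgsless version of the model. Similar
gauge sectors survive with a composite Higgs \cite{withhiggs,4dchm}, where
decays into heavy fermions can make the widths larger still \cite{barducci}.

The LHC limits now available are mainly of two kinds. Resonance searches test
one state at a time. With the full Run 2 data, ATLAS \cite{atlas} and CMS
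\cite{cms} exclude a sequential $W^\prime$ below 6.0 and 5.7 TeV. ATLAS also
gives limits for widths between 1\% and 15\%, neglecting the interference with
the $W$, and CMS has combined many channels for a single vector triplet
\cite{cmscomb}. Fits of the oblique parameter ${\sf W}$ \cite{barbieri} or of
contact operators \cite{farina,cms,atlasxs} include the interference and any
number of states, but assume that all of them lie above the energies probed.

The interference itself has been studied in detail \cite{rizzo,interf}.
Ref.~\cite{interf}, which is the closest to our work, observed that its change
of sign makes a broad peak more visible, and advocated quoting limits as a
function of a transverse mass cut. Broad resonances \cite{fiaschi} and a
gapped continuum \cite{arganda} have since been analyzed numerically in
specific models. The idea that virtual exchange bounds a coupling
independently of the decay modes is familiar from dark photons \cite{hook}. We
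are not aware of an LHC limit valid for an arbitrary set of broad, overlapping
$W^\prime$ bosons inside the probed mass range.

In this paper we derive such a limit. It rests on two sharp inequalities,
Eqs.~(\ref{total}) and (\ref{single}), which do not deteriorate as the number
of states grows. A sum rule, Eq.~(\ref{sumrule}), then shows what remains true
when nothing is assumed about line shapes or about the upper end of the
spectrum. All numbers are obtained from closed formulas and published tables.
For a single narrow resonance with known decay modes, the dedicated searches
remain stronger than our limits.

Section~\ref{model} defines the class of models, and Section~\ref{shape}
contains the inequalities and the sum rule. In Section~\ref{dy} we relate them
to LHC event counts. The exclusion and discovery reach is given in
Section~\ref{reach}, and Section~\ref{concl} concludes.

\section{The 4-site model and its extensions}
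\label{model}

A linear moose with gauge group $SU(2)_L\otimes SU(2)^K\otimes U(1)_Y$
contains $K$ heavy charged bosons $W_i^\pm$, and the 4-site model is the case
$K=2$. In the mass basis,
\be
{\cal L}_{CC}=J^\mu\Big(a_W W^+_\mu+\sum_{i=1}^K a_{Wi}W^+_{i\mu}\Big)+h.c.,
\label{lag}
\ee
where $J^\mu$ is the left-handed charged current of SM quarks and leptons. The
only feature of the moose that we need is that every boson couples to this
same current. Our results therefore hold for any $K$ and any scalar sector.
They do not cover right-handed or non-universal couplings. We order the states
by increasing mass and define
\be
r_i=\frac{a_{Wi}^2}{a_W^2},\qquad r=\sum_{i=1}^K r_i,\qquad M=M_{WK}.
\ee

EWPT keep $a_W$ close to its SM value, and we set $|a_W|=g/\sqrt2=0.46$. In
the 4-site model they allow, for example, $a_{W2}=0.23$ at $M_{W2}=1$ TeV, and
together with unitarity they confine the masses to about 0.25--3 TeV
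\cite{source}. They also correlate $a_{W1}$ with $a_{W2}$. We do not use this
correlation, because it depends on the rest of the theory.

\section{Extra $W_i^\pm$ bosons: widths and line shapes}
\label{shape}

The new bosons multiply the SM amplitude for $q\bar q^\prime\to e\nu_e$ by a
form factor $F(s)$, where $\sqrt s$ is the invariant mass of the lepton pair.
We write $R(s)=|F(s)|^2$ and neglect $M_W^2/s$.

\subsection{Resonances with a non-diagonal width matrix}
\label{matrix}

Resonances with common decay channels mix through their absorptive
self-energy $\Pi$ and must be described by a matrix propagator \cite{nearby}:
\be
F(s)=1+s\,u^T\big(s-\cM^2+i\Pi\big)^{-1}u,\qquad
u_i=\frac{a_{Wi}}{a_W},\qquad \cM={\rm diag}(M_{Wi}).
\label{prop}
\ee
By unitarity $\Pi$ is Hermitian and non-negative. We measure its size by a
number $\gamma$ such that, as a matrix inequality,
\be
0\le\Pi\le\gamma\,\cM^2 .
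\label{gam}
\ee
The matrix $\Pi$ may depend on $s$ as long as Eq.~(\ref{gam}) holds. In the
fixed-width scheme of Ref.~\cite{source}, $\Pi={\rm diag}(M_{Wi}\Gamma_{Wi})$
and $\gamma$ is the largest of the ratios $\Gamma_{Wi}/M_{Wi}$. With
off-diagonal entries, the sum of these ratios is always an admissible
$\gamma$. As in Ref.~\cite{source}, we omit here dispersive self-energies and
absorptive entries involving the $W$ itself. Section~\ref{spectral} does not
make these approximations.

Let $s>M^2$, so that $D=s-\cM^2$ is positive, and set
$V=D^{-1/2}\Pi D^{-1/2}$. Then
$(D+i\Pi)^{-1}=D^{-1/2}(1+iV)^{-1}D^{-1/2}$. The Hermitian part of
$(1+iV)^{-1}$ is $(1+V^2)^{-1}$, and therefore
\be
\Re F=1+s\,u^T\big(D+\Pi D^{-1}\Pi\big)^{-1}u .
\label{reF}
\ee
By Eq.~(\ref{gam}) we can write $\Pi=\cM G\cM$ with $0\le G\le\gamma$. Using
$\cM^2D^{-1}\le M^2/(s-M^2)$ and $G^2\le\gamma^2$, we obtain
\be
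\Pi D^{-1}\Pi=\cM G\,(\cM^2D^{-1})\,G\cM\le\frac{\gamma^2M^2}{s-M^2}\,\cM^2 .
\ee
For $s\ge(1+\gamma^2)M^2$ the right-hand side is at most $\cM^2$. The positive
matrix $D+\Pi D^{-1}\Pi$ is then at most $s$, its inverse is at least $1/s$,
and Eq.~(\ref{reF}) gives $\Re F\ge1+r$. This proves our first result:
\be
R(s)\ge(1+r)^2\qquad\mbox{for}\quad s\ge(1+\gamma^2)M^2 .
\label{total}
\ee
The constant cannot be raised, since $R\to(1+r)^2$ as $s\to\infty$. The range
of $s$ cannot be extended either. A single state of maximal width has
$F=1+r\varphi$, with
\be
\varphi(s)=\frac{s}{s-M^2+i\gamma M^2},
\ee
and $\Re\varphi<1$ for $s<(1+\gamma^2)M^2$. Equation~(\ref{total}) thus fails
there for small $r$.

Close to $M^2$ the heaviest state contributes more than Eq.~(\ref{total})
indicates. To retain this enhancement, let $\tau=\gamma M^2/(s-M^2)$. Since
$\gamma\cM^2\le\tau D$, the eigenvalues $v_n$ of $V$ lie in $[0,\tau]$.
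Expanding $D^{-1/2}u$ in eigenvectors of $V$, we find
\be
F-1=\sum_n\frac{\alpha_n}{1+iv_n},\qquad\alpha_n\ge0,\qquad
\sum_n\alpha_n=X\equiv\sum_i\frac{r_i\,s}{s-M_{Wi}^2}.
\ee
For $0\le v\le\tau$ one has
\be
\Re\frac1{1+iv}\ge\frac1{1+\tau^2},\qquad
\Re\frac{1+i\tau}{1+iv}=\frac{1+\tau v}{1+v^2}\ge1 .
\ee
The first relation gives $\Re(F-1)\ge X/(1+\tau^2)$, and the second gives
$|F-1|^2\ge X^2/(1+\tau^2)$. Hence
\be
R\ge1+\frac{2X+X^2}{1+\tau^2}=\Big|1+\frac X{1+i\tau}\Big|^2 .
\ee
This expression increases with $X$, and $X\ge r_Ks/(s-M^2)$. We arrive at our
second result:
\be
R(s)\ge\big|1+r_K\,\varphi(s)\big|^2\qquad\mbox{for}\quad s>M^2 .
\label{single}
\ee
Among all towers with given $M$, $r_K$ and $\gamma$, the lowest rate above $M$
is thus that of one isolated Breit-Wigner resonance of width $\gamma M$. For
running widths obeying $0\le\Pi\le\gamma s$, the same proof applies with
$\gamma M^2$ replaced by $\gamma s$ in $\tau$ and $\varphi$.

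\subsection{A sum rule for arbitrary spectra}
\label{spectral}

We now drop both the resonance approximation and the existence of a heaviest
state. We assume only the K\"all\'en-Lehmann form
\be
F(s)=1-\kappa s+\int_0^\infty d\rho(t)\,\frac s{s-t},\qquad
d\rho\ge0,\quad\kappa\ge0,
\label{KL}
\ee
with a convergent integral. SM loops are understood to be part of the
reference prediction. Zero-width states correspond to
$d\rho=\sum_ir_i\delta(t-M_{Wi}^2)dt$, and $\kappa$ describes states heavy
enough to act as a contact term. The oblique parameter is
${\sf W}=M_W^2(\kappa+\int d\rho/t)$, whose positivity is well known
\cite{minimal}. The $W$ mass can be restored in Eq.~(\ref{KL}) by measuring
$s$ and $t$ from $M_W^2$.

We use a dispersion relation for $\ln F$ in which the modulus enters on one
part of the cut and the phase on the rest. This technique goes back to Bode
\cite{bode}, and related methods are standard for hadronic form factors
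\cite{truong,caprini}. It is useful here because positivity bounds the unknown
phase.

Unless $F\equiv1$, Eq.~(\ref{KL}) gives $\Im F<0$ for $\Im s>0$. It also gives
$F\ge1$ for $s<0$. Therefore $F$ has no zeros in the plane cut along the
positive axis, $\ln F$ is analytic there, and
\be
\ln F(t+i0)=\tfrac12\ln R(t)-i\chi(t),\qquad0\le\chi\le\pi .
\ee
Let $\Lambda$ be the largest invariant mass probed, take any $Q>0$, and
consider
\be
H(s)=\frac{\ln F(s)}{(s+Q^2)\sqrt{s(s-\Lambda^2)}},
\ee
where the root is cut along $[0,\Lambda^2]$ and behaves as $s$ at infinity.

We integrate $H$ around the positive axis. Both $F$ and $1/F$ have an
imaginary part of fixed sign in each half plane, so both are bounded by a
constant times $(\Lambda^4+|s|^2)/|\Im s|$. The large circle therefore
contributes $O(\ln|s|/|s|)$. Since $\Im\ln F$ is bounded, the theorem of
M.~Riesz on conjugate functions \cite{duren} implies that $\ln F$ approaches
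its boundary values locally in $L^p$ for every finite $p$. The contour can
thus be pressed onto the axis even where $F$ has zeros or poles. The residue
at $s=-Q^2$, which is $-\ln F(-Q^2)/(Q\sqrt{Q^2+\Lambda^2})$, then equals
$\pi^{-1}\int_0^\infty dt\,\Im H(t+i0)$. The root is imaginary for
$t<\Lambda^2$ and real for $t>\Lambda^2$, so that
\be
\ln F(-Q^2)=\frac12\int_0^{\Lambda^2}dt\,\omega(t)\ln R(t)+\Delta,\qquad
\Delta=\int_{\Lambda^2}^\infty dt\,\omega(t)\chi(t),
\label{sumrule}
\ee
with the positive weight
\be
\omega(t)=\frac{Q\sqrt{Q^2+\Lambda^2}}{\pi(t+Q^2)\sqrt{t\,|\Lambda^2-t|}},
\qquad\int_0^{\Lambda^2}\!\omega\,dt=1,\qquad
\int_{\Lambda^2}^\infty\!\omega\,dt=\frac2\pi\,{\rm arcsinh}\frac Q\Lambda .
\ee
Everything beyond the reach of the collider is contained in $\Delta$, and
$0\le\Delta\le2\,{\rm arcsinh}(Q/\Lambda)$. There are two consequences.

First, suppose that $\kappa=0$ and that the spectrum ends below $\Lambda$.
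Then $F\ge1$ for $t>\Lambda^2$, and $\Delta=0$. The rate below $\Lambda$ fixes
$F(-Q^2)$ for all $Q$, and hence fixes $\rho$. Letting $Q\to\infty$ gives
\be
\ln(1+r)=\frac1\pi\int_0^\Lambda\frac{dm}{\sqrt{\Lambda^2-m^2}}\,\ln R(m^2),
\qquad r=\int d\rho .
\label{measure}
\ee
The total coupling can thus be measured without resolving any peak. As a
check, one zero-width state has $F=(1+r)(s-s_0)/(s-M^2)$ with $s_0=M^2/(1+r)$.
The contributions of the zero and of the pole to Eq.~(\ref{measure}) cancel,
because $\int_0^\Lambda dm\,\ln|m^2-t|/\sqrt{\Lambda^2-m^2}$ is independent of
$t$ for $0<t<\Lambda^2$.

Second, for any spectrum, the concavity of the logarithm turns
Eq.~(\ref{sumrule}) into a bound in terms of a weighted event count:
\be
1+\kappa Q^2+\int d\rho(t)\,\frac{Q^2}{Q^2+t}\le
\left(\frac Q\Lambda+\sqrt{1+\frac{Q^2}{\Lambda^2}}\right)^2
\left[\int_0^{\Lambda^2}dt\,\omega(t)R(t)\right]^{1/2}.
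\label{general}
\ee
For $Q\ll\Lambda$, unknown heavy physics relaxes this bound by a fraction of
only $2Q/\Lambda$, however strongly it is coupled. The prefactor is optimal.
To see this, take
\be
\kappa=\frac4{\Lambda^2},\qquad
d\rho=\frac2{\pi\Lambda^2}\sqrt{\frac{\Lambda^2-t}t}\,dt\quad(0<t<\Lambda^2).
\label{hidden}
\ee
Equation~(\ref{KL}) then gives
$F=(\sqrt{1-s/\Lambda^2}+\sqrt{-s}/\Lambda)^2$, a function known from Bode's
ideal cut-off \cite{bode}. It has $R=1$ on the whole interval
$0<s<\Lambda^2$, and it saturates Eq.~(\ref{general}) for every $Q$. The
continuum in Eq.~(\ref{hidden}) has $r=1$, as large as that of a sequential
$W^\prime$, and yet leaves no trace in this channel below $\Lambda$. A limit
$r<1$ from this channel therefore requires some assumption on the spectrum,
such as the upper end $M$ used in Section~\ref{matrix}.

\section{Drell-Yan production at the LHC}
\label{dy}

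We consider the process $pp\to W,W_i\to e\nu_e$, summed over charges. At
lowest electroweak order and to all orders in QCD, its differential cross
section is a hadronic tensor contracted with a leptonic one, times the squared
propagator. By Eq.~(\ref{lag}) both tensors are those of the SM, and the
longitudinal parts of the propagators vanish on the massless lepton current.
Each SM event is therefore reweighted by $R(s)$; a similar form-factor method
was used in Ref.~\cite{cata}. For a selection with transverse mass $M_T>\mc$,
the number of DY events is
\be
\frac{N}{N_{SM}}\equiv1+\delta=\langle R\rangle,
\ee
where the average runs over the selected SM events.

For massless leptons separated by $\Delta\eta$ and $\Delta\phi$,
\be
s=2P_T(e)P_T(\nu_e)\,(\cosh\Delta\eta-\cos\Delta\phi)\ge M_T^2,
\ee
whatever the hadronic recoil. Every selected event has $s>\mc^2$, so
Eqs.~(\ref{total}) and (\ref{single}) imply
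\begin{align}
r&\le\sqrt{1+\delta}-1
&&\mbox{if}\quad\mc\ge M\sqrt{1+\gamma^2},\label{limA}\\
r_K&\le\frac{\delta}{h+\sqrt{h^2+\Psi\delta}}
&&\mbox{if}\quad\mc\ge M,\label{limB}
\end{align}
with $h=\Re\langle\varphi\rangle$ and $\Psi=\langle|\varphi|^2\rangle$.
Equation~(\ref{limA}) holds for any parton densities and any acceptance. Both
bounds need a higher cut than that of Ref.~\cite{source}, which was placed
below the $W_2$ peak.

\subsection{Numerical setup}
\label{setup}

We use the electron channel of the ATLAS search at 13 TeV with 139 fb$^{-1}$
(Table 1 of Ref.~\cite{atlas}). Its $M_T$ resolution, about 1.3\% at 2 TeV, is
neglected. We leave out the muon channel, where the resolution is much poorer.
The observed and expected counts above each cut, $n$ and $B$, are listed in
Table~\ref{tab:total}. The uncertainties $\Delta B$ of the individual bins
have been added linearly.

Only the fraction $f$ of the background due to charged DY production is
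reweighted, so that the expected count is $B(1+f\delta)$. We assume that the
new states do not reduce the other backgrounds. For $\mc<1$ TeV we take
$f=0.69$, the lowest value quoted in Ref.~\cite{atlas}. For higher cuts we
take $f=0.9$, as reported for $M_T>1$ TeV with a similar selection
\cite{atlas15}. Using 0.69 throughout would raise the limits on $r$ by at most
30\%. The reweighting assigns the SM electroweak corrections, which amount to
10--20\% \cite{atlas}, to the new contributions as well.

We let the relative variance $v=(\Delta B/B)^2$ act on the whole expected
count, and use the CL$_s$ prescription \cite{read}. For $n>0$ we treat
$y=\ln(n/B)$ as Gaussian with variance $\sigma^2=v+1/n$. With $P$ the standard
normal cumulative distribution, the 95\% CL limit is
\be
\ln(1+f\delta_{95})=y+\sigma P^{-1}\big(1-0.05\,P(y/\sigma)\big).
\ee
For $n=0$ we use a gamma-distributed normalization. A mean $N$ then yields no
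events with probability $(1+vN)^{-1/v}$, which gives
$fB\delta_{95}=(1+vB)(20^v-1)/v$. For a given spectrum we always use the
lowest admissible cut.

\begin{table}[t]
\begin{center}
\begin{tabular}{||c|c|c|c|c||c|c||}
\hline\hline
$\mc$ (TeV)&$n$&$B\pm\Delta B$&$f$&$\delta_{95}$&$r$&
$(\sum_ia_{Wi}^2)^{1/2}$\\
\hline
0.4&43761&$42850\pm1980$&0.69&0.162&0.078&0.13\\
0.6&8193&$8050\pm480$&0.69&0.204&0.097&0.14\\
1&835&$852\pm84$&0.9&0.235&0.111&0.15\\
2&17&$21.5\pm3.6$&0.9&0.621&0.273&0.24\\
3&0&$1.3\pm0.5$&0.9&3.84&1.20&0.50\\
\hline\hline
\end{tabular}
\end{center}
\caption{ATLAS counts with $M_T>\mc$ \cite{atlas} and the allowed relative
excess $\delta_{95}$. The last two columns are the 95\% CL upper limits from
Eq.~(\ref{limA}), valid for any tower with $M\sqrt{1+\gamma^2}\le\mc$.}
\label{tab:total}
\end{table}

\subsection{$W_i^\pm$-boson production above the cut}
\label{production}

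Equation~(\ref{limB}) requires the SM distribution of $x=\mc^2/s$. We
approximate it at parton level, without rapidity cuts, taking
$d\sigma_{SM}/d\ln s\propto s^{-\nu}$. Then $M_T=\sqrt s\sin\theta$, and the
symmetrized angular distribution is $\frac38(1+\cos^2\theta)$. A fraction
$\sqrt{1-x}\,(1-x/4)$ of the events passes the cut, so that $x$ has the
density
\be
p_\nu(x)\propto x^{\nu-1}\sqrt{1-x}\,(1-x/4),\qquad0<x<1 .
\ee
We have $\varphi=1/(1-wx)$ with $w=(1-i\gamma)M^2/\mc^2$, and
$|\varphi|^2=\Re\varphi-\Im\varphi/\gamma$. In terms of
$\Phi_\nu(w)=\langle\varphi\rangle$, therefore,
\be
h=\Re\Phi_\nu,\qquad\Psi=\Re\Phi_\nu-\frac{\Im\Phi_\nu}\gamma .
\ee
Let $q=\sqrt{1-w}$. From
$\int_0^1dx\sqrt{x(1-x)}/(1-wx)=\pi/[2(1+q)^2]$ and
$x\varphi=(\varphi-1)/w$ we obtain
\be
\Phi_{3/2}=\frac27\,\frac{13+15q}{(1+q)^3},\qquad
\Phi_{5/2}=\frac8{27}\,\frac{19+28q+7q^2}{(1+q)^4},\qquad
\Phi_{\nu+1}=\frac{\Phi_\nu-1}{w\,\Phi_\nu^\prime(0)}.
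\label{Phi}
\ee

In this approximation $B\propto\mc^{-2\nu}$, and successive rows of
Table~\ref{tab:total} give $\nu=2.1$, 2.2, 2.7 and 3.5. We adopt the lower
values $\nu=3/2$ for $\mc\le1$ TeV and $\nu=5/2$ for the higher cuts. When
$M^2/\mc^2\le1-\gamma/\sqrt{1+\gamma^2}$, both $\Re\varphi$ and $|\varphi|^2$
increase with $x$. Any spectrum that is everywhere steeper than the adopted
one then gives a stronger limit. Closer to the cut the power law is an
approximation and does not provide a bound. Raising $\nu$ by one unit changes
the limits on $r_K$ given below by less than 15\%.

The approximation can be compared with the detector simulation of ATLAS, which
lists yields for a sequential $W^\prime$ ($r=1$, $\gamma=0.035$) without
interference. Divided by $fB$, these yields estimate $\Psi$. For
$(\mc,M)=(2,3)$ and $(3,4)$ TeV they give 49 and 74, while $\Phi_{5/2}$ gives
46 and 70. For $(1,2)$ TeV they give 17, between the values 26 and 14 from
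$\Phi_{3/2}$ and $\Phi_{5/2}$. The comparison is meaningful only to 10--20\%,
since ATLAS applies electroweak corrections to the background alone.

\section{$W_i^\pm$ exclusion and discovery reach at the LHC}
\label{reach}

The limits on the total coupling are shown in the last two columns of
Table~\ref{tab:total}. They do not rely on Section~\ref{production}. For
$\gamma\le0.2$ they apply to all towers with $M\le0.98\,\mc$, and for
$\gamma\le0.5$ to all towers with $M\le0.89\,\mc$. The number of states does
not enter, whereas adding up separate limits on $K$ resonances would give a
bound growing with $K$. In the 4-site model the last column bounds
$(a_{W1}^2+a_{W2}^2)^{1/2}$. It therefore constrains $W_1$ even where, as
found in Ref.~\cite{source}, this state produces no visible peak.

\begin{table}[t]
\begin{center}
\begin{tabular}{||c|c||c|c|c|c||c|c|c|c||}
\hline\hline
&&\multicolumn{4}{c||}{$\gamma=0.2$}&\multicolumn{4}{c||}{$\gamma=0.5$}\\
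$M$ (TeV)&$\mc$ (TeV)&$h$&$\Psi$&$r_K$&$|a_{WK}|$&$h$&$\Psi$&$r_K$&
$|a_{WK}|$\\
\hline
0.4&0.4&1.91&6.47&0.040&0.09&1.29&3.11&0.059&0.11\\
0.6&0.6&1.91&6.47&0.049&0.10&1.29&3.11&0.073&0.12\\
0.8&1&1.50&2.44&0.074&0.12&1.36&2.16&0.081&0.13\\
1.0&1&1.91&6.47&0.056&0.11&1.29&3.11&0.083&0.13\\
1.2&2&1.29&1.69&0.21&0.21&1.26&1.65&0.22&0.21\\
1.6&2&1.68&3.04&0.16&0.18&1.46&2.58&0.18&0.20\\
2.0&2&2.18&9.47&0.114&0.16&1.23&3.77&0.19&0.20\\
2.4&3&1.68&3.04&0.70&0.38&1.46&2.58&0.78&0.41\\
3.0&3&2.18&9.47&0.45&0.31&1.23&3.77&0.73&0.39\\
\hline\hline
\end{tabular}
\end{center}
\caption{95\% CL upper limits on the coupling of the heaviest state, from
Eqs.~(\ref{limB}) and (\ref{Phi}). They hold for all smaller widths and for
any set of lighter states. In the 4-site model $M=M_{W2}$ and
$a_{WK}=a_{W2}$.}
\label{tab:single}
\end{table}

Table~\ref{tab:single} gives the limits on the heaviest state. In the 4-site
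model they hold for every value of $z\simeq M_{W1}/M_{W2}$ and of $a_{W1}$,
and for any branching ratios. Their uneven dependence on $M$ reflects the
spacing of the five cuts that we use.

As an illustration, consider the four scenarios in Table I of
Ref.~\cite{source}. Scenario (a) has $a_{W2}=0.23$ at 1 TeV and violates the
limits of Table~\ref{tab:single}. Scenarios (b) and (d) have $r=0.17$ and 0.34
with $M=0.79$ and 1.10 TeV, and violate those of Table~\ref{tab:total}. Their
nominal widths are at most 2.5\%, and all three remain excluded if new decay
modes raise $\gamma$ to 0.5. Scenario (c), with $r=0.096$ and $M=0.64$ TeV,
lies just below the limit of Table~\ref{tab:total}.

We can compare with the treatment adopted in resonance searches at equal
input. Without interference, the same counts give
$r_K\le(\delta_{95}/\Psi)^{1/2}$. For $\gamma=0.2$ this is 0.19 at 1 TeV and
0.26 at 2 TeV, against our 0.056 and 0.114. The resonant cross section scales
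as $r_K^2$ at fixed width, so our limits on it are lower by factors of 11 and
5.

A better choice of cuts at the same relative precision cannot close this gap.
Since $|\varphi|^2\le1+1/\gamma^2$, no selection with the same $\delta_{95}$
reaches below $\gamma[\delta_{95}/(1+\gamma^2)]^{1/2}$ if the interference is
dropped. At 1 and 2 TeV this floor is 0.095 and 0.15 for $\gamma=0.2$, and
0.22 and 0.35 for $\gamma=0.5$. All four values exceed our limits. The
advantage is lost for narrow states, and it fades near 3 TeV, where events are
few. This comparison concerns counting methods, and we have not repeated the
multi-bin fits of the collaborations.

Both tables assume that nothing heavier than $M$ contributes. We can estimate
the effect of heavier states, and of general line shapes, by averaging
Eq.~(\ref{KL}) with $p_\nu$:
\be
\sqrt{1+\delta}\ge\Re\langle F\rangle=
1-\kappa\langle s\rangle+\int d\rho(t)\,\Re\Phi_\nu(t/\mc^2).
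\ee
For $t<\mc^2$ the integrand is at least 1. For $\xi=\mc^2/t<1$,
Eq.~(\ref{Phi}) gives
\be
\Re\Phi_{3/2}=\tfrac27\,\xi\,(-15+36\xi-8\xi^2),\qquad
\Re\Phi_{5/2}=\tfrac{56}{27}\,\xi\,(\Re\Phi_{3/2}-1).
\ee
Both functions are positive for $\sqrt t\le1.2\,\mc$. Both are at least
$-30\xi/7$ everywhere, the second because $\Re\Phi_{3/2}>-0.6$. The limit
$\xi\to0$ shows that $\langle s\rangle\le30\mc^2/7$. Hence, for any spectral
function,
\be
\int_0^{\mc^2}d\rho\le\sqrt{1+\delta}-1+
\frac{30}7\,\frac{\mc^2}{M_W^2}\,{\sf W}_>,
\label{tail}
\ee
where ${\sf W}_>$ is the part of ${\sf W}$ due to masses above $1.2\,\mc$. At
$\mc=1$ TeV, a contribution ${\sf W}_>=10^{-4}$ would move the limit from 0.11
to 0.18. The correction grows as $\mc^2$, so the highest cuts are the most
sensitive to physics at the cutoff of the model.

We have not applied Eqs.~(\ref{measure}) and (\ref{general}) to data, because
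the bins used here are too coarse to extract $R(s)$. The extraction is
possible in principle. At parton level, the moment of $M_T^{2j}$ equals that
of $s^j$ times $\frac{3\sqrt\pi}8(j+2)\Gamma(j+1)/\Gamma(j+\frac52)$. This
factor has no zeros at imaginary $j$, so Mellin inversion recovers the
invariant mass spectrum.

Finally, a lower bound on the rate also guarantees a discovery. The
significance used in Ref.~\cite{source}, the excess divided by $\sqrt B$, is
at least $f(2hr_K+\Psi r_K^2)\sqrt B$. Scaled to 3 ab$^{-1}$ at 13 TeV, the
backgrounds above 2 and 3 TeV are 464 and 28 events. Every tower with
$\gamma\le0.2$ then reaches $5\sigma$ if $|a_{WK}|>0.11$ at $M=2$ TeV, or if
$|a_{WK}|>0.20$ at $M=3$ TeV. These figures are purely statistical. They
require background uncertainties well below 5\% and 19\%, respectively.

\section{Conclusions}
\label{concl}

We have extended the DY limits on the 4-site model to any tower of $W^\prime$
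bosons with universal left-handed couplings. Above the heaviest resonance the
interference with the $W$ is constructive, even when the states overlap and
mix through their widths. One event count therefore bounds the sum of all
squared couplings, with a relation that does not involve the parton densities.
The ATLAS Run 2 data limit this sum to 11\% of $a_W^2$ for spectra ending
below 0.89 TeV and to 27\% for spectra ending below 1.78 TeV, for widths up to
half the mass. The same counts bound the heaviest state at least as strongly
as they would if it were alone.

The broad resonances discussed in Ref.~\cite{source} can thus be tested
without identifying a peak. The limits are weakened by interference with
heavier states, and the sum rule (\ref{sumrule}) gives the largest possible
size of this effect for any positive spectral function. Our numerical results
use one channel and five cuts. The inequalities apply unchanged to finer cuts
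and to the more precise measurement of Ref.~\cite{atlasxs}.

\end{document}
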